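\documentclass[reqno,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\scshape\large\centering}{\thesection}{0.5em}{}
\titleformat{\subsection}{\scshape\centering}{\thesubsection}{0.4em}{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\OptGeo}{\mathsf{OptGeo}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
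\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the existence of optimal maps and of the\\ local-to-global property in negative dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Magnabosco and Rigoni on optimal maps in essentially non-branching $\CD^*(K,N)$ spaces with $N<0$. It rests on the strict superadditivity of $r\mapsto r^{1-1/N}$ and treats all absolutely continuous marginals at once. We then deduce their local-to-global theorem, without local compactness and with no loss in the curvature parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

Ohta \cite{Ohta} extended the curvature-dimension condition to negative values of $N$, together with its reduced form $\CD^*(K,N)$, which is due to Bacher and Sturm \cite{BS} for $N\ge1$. In this range the relevant entropy of a measure $\rho\m$ is $\int\rho^p\de\m$, with $p=1-1/N>1$. Natural examples have reference measures that fail to be locally finite, and for this reason Magnabosco, Rigoni and Sosa \cite{MRS} developed the theory for quasi-Radon measures.

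The main theorem of Magnabosco and Rigoni \cite[Theorem 3.4]{MR} concerns essentially non-branching $\CD^*(K,N)$ spaces of this kind. It states that two measures with finite entropy and bounded support are joined by exactly one optimal geodesic plan whose marginals stay in this class, and that this plan is induced by a map. They also obtain a transport map between general absolutely continuous marginals \cite[Corollary 3.5]{MR} and a local-to-global theorem \cite[Theorem 4.4]{MR}. The purpose of this note is to prove all three results more directly.\medskip

After the theorems of Brenier \cite{Brenier} and McCann \cite{McCann} in the smooth setting, Gigli \cite{Gigli} showed how to obtain optimal maps from a synthetic Ricci bound. His idea is that two parts of an optimal transport which overlap at time $0$ must separate instantly in a non-branching space, and that the curvature bound forbids this. Rajala and Sturm \cite{RS} brought the method to essentially non-branching spaces by mixing geodesics at an intermediate time. It was developed further by Gigli--Rajala--Sturm \cite{GRS}, Cavalletti--Mondino \cite{CMo} and Kell \cite{Kell}. In its usual form, one first extracts two transports with a common initial marginal (see the selection dichotomy in \cite[Section 2]{Kell}), and then compares the volumes they occupy, or their entropies, at small times. The proof in \cite{MR} compares volumes. It needs two mixing constructions, the uniqueness of subgeodesics, the lower semicontinuity theorem of \cite{MRS}, the continuity of the entropy along a given geodesic, a volume estimate for supports, and a compact set with a controlled tubular neighbourhood. General marginals are then reached by two successive inductions.

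We keep Gigli's idea and a single use of the mixing of Rajala and Sturm, and we dispense with the other steps, including the extraction of a common initial marginal. We take two pieces of an optimal coupling with disjoint targets, and leave their initial densities $f$ and $g$ as they are. Each piece is interpolated by a geodesic of our choice, so that nothing has to be proved along a prescribed one. The interpolants are disjoint at interior times, and H\"older's inequality gives in the limit
\[
\int(f+g)^p\de\m\le\int f^p\de\m+\int g^p\de\m .
\]
This forces $fg=0$, which means that the coupling does not split mass. The statement on geodesic plans follows by looking at their two-time marginals. The argument applies unchanged to all absolutely continuous marginals, and for these it also gives uniqueness (Theorem \ref{thm:monge}).\medskip

For $N\ge1$, the local-to-global property of $\CD^*(K,N)$ was established for non-branching spaces in \cite{BS}. The much harder case of $\CD(K,N)$ is due to Cavalletti--Milman \cite{CMi} (see also Li \cite{Li}), while Rajala \cite{Rajala} showed that the property can fail in branching spaces. For $N<0$, the result of \cite{MR} globalizes the condition $\CD^*(K-,N)$ on locally compact spaces, by a dyadic induction on entropy inequalities and a multiscale decomposition of couplings. We follow instead another classical route. The entropy inequality is turned into an inequality along single geodesics, as in \cite[Proposition 4.2]{Sturm} and \cite[Proposition 3.1]{GRS}, and this is globalized in one variable, as in \cite[Section 5]{CS}. Local compactness is then unnecessary, and the conclusion is $\CD^*(K,N)$ itself for every $K\in\R$ (Theorem \ref{thm:global}).

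\section{Setting and preliminaries}

\subsection{Couplings and geodesic plans}

Let $(\X,\di)$ be a complete and separable metric space, and let $(\Prob_2(\X),W_2)$ be its quadratic Wasserstein space. We write $\Opt(\mu_0,\mu_1)$ for the set of optimal couplings and $\Geo(\X)$ for the space of constant speed minimizing geodesics $\gamma\colon[0,1]\to\X$. We set $e_t(\gamma):=\gamma_t$ and $\ell(\gamma):=\di(\gamma_0,\gamma_1)$. The set $\OptGeo(\mu_0,\mu_1)$ of optimal geodesic plans consists of the probability measures $\ppi$ on $\Geo(\X)$ with $(e_0,e_1)_\#\ppi\in\Opt(\mu_0,\mu_1)$.

From the theory of optimal transport we use only the following basic facts.
\begin{itemize}
\item Optimal couplings exist, and the normalized restriction of an optimal coupling to a set of positive measure is optimal \cite[Theorems 4.1 and 4.6]{Villani}.
\item The $W_2$-geodesics from $\mu_0$ to $\mu_1$ are exactly the curves $t\mapsto(e_t)_\#\ppi$ with $\ppi\in\OptGeo(\mu_0,\mu_1)$; see \cite{Lisini}. For such a plan, every coupling $(e_s,e_t)_\#\ppi$ is optimal.
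\end{itemize}

A coupling is \emph{induced by a map} if it is concentrated on the graph of a Borel map. A plan $\ppi$ is \emph{induced by a map from time $s$} if $\gamma=G_s(\gamma_s)$ for $\ppi$-a.e.\ $\gamma$, where $G_s\colon\X\to\Geo(\X)$ is Borel; we omit the time when $s=0$. Equivalently, the disintegration with respect to the first coordinate, respectively to $e_s$, consists almost everywhere of Dirac masses.

\subsection{Quasi-Radon measures and the condition $\CD^*(K,N)$}

A metric measure space $(\X,\di,\m)$ is a space as above with a nonzero \emph{quasi-Radon} measure. This is a (completed) Borel measure such that every Borel set of positive measure meets some open set of finite measure in a set of positive measure. Applying the definition to the complement of the union of all open sets of finite measure, we see that
\begin{equation}\label{eq:radon}
\text{$\m$-almost every point is the centre of a ball of finite measure.}
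\end{equation}
In particular $\m$ is $\sigma$-finite. Densities with respect to $\m$ are always taken Borel and finite valued.

For $N<0$ the R\'enyi entropy of $\mu=\rho\m$ is $S_{N,\m}(\mu):=\int\rho^{1-1/N}\de\m$. We set
\begin{align*}
\Prob_{ac}(\X,\m)&:=\{\mu\in\Prob_2(\X):\mu\ll\m\},\\
\Prob_N^*(\X,\m)&:=\{\mu\in\Prob_{ac}(\X,\m):\supp\mu\text{ is bounded and }S_{N,\m}(\mu)<\infty\}.
\end{align*}
For $K\in\R$, $t\in[0,1]$ and $\theta\ge0$, the distortion coefficients are
\[
\sigma^{(t)}_{K,N}(\theta):=
\begin{cases}
\infty&\text{if }K\theta^2\le N\pi^2,\\
\sin\big(t\theta\sqrt{K/N}\big)\big/\sin\big(\theta\sqrt{K/N}\big)&\text{if }N\pi^2<K\theta^2<0,\\
t&\text{if }K\theta^2=0,\\
\sinh\big(t\theta\sqrt{-K/N}\big)\big/\sinh\big(\theta\sqrt{-K/N}\big)&\text{if }K\theta^2>0.
\end{cases}
\]
They are nonincreasing in $K$, and continuous in $(t,K,\theta)$ where $K\theta^2>N\pi^2$.

\begin{definition}[{\cite[Definition 2.4]{MR}}]\label{def:CD}
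Let $K\in\R$ and $N<0$. The space $(\X,\di,\m)$ satisfies $\CD^*(K,N)$ if every pair $\mu_0=\rho_0\m$, $\mu_1=\rho_1\m$ in $\Prob_N^*(\X,\m)$ admits a coupling $\q\in\Opt(\mu_0,\mu_1)$ and a connecting $W_2$-geodesic $(\mu_t)\subset\Prob_N^*(\X,\m)$ such that
\begin{equation}\label{eq:CD}
S_{N',\m}(\mu_t)\le\int\Big[\sigma^{(1-t)}_{K,N'}(\di(x,y))\,\rho_0(x)^{-\frac1{N'}}+\sigma^{(t)}_{K,N'}(\di(x,y))\,\rho_1(y)^{-\frac1{N'}}\Big]\de\q(x,y)
\end{equation}
for all $t\in[0,1]$ and $N'\in[N,0)$. The condition holds \emph{locally} if every point has a neighbourhood $U$ such that this is true for all such pairs supported in $U$. The geodesic is allowed to leave $U$.
\end{definition}

The two sides of \eqref{eq:CD} are homogeneous of the same degree in the total mass. We shall therefore use all the notions above for nonzero finite measures too, without writing the normalizing constants.

\subsection{Essentially non-branching spaces}

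\begin{definition}[\cite{RS}]
A set of geodesics is \emph{non-branching} if any two of its elements that agree on $[0,t]$, for some $t\in(0,1)$, are equal. The space $(\X,\di,\m)$ is \emph{essentially non-branching} if each optimal geodesic plan with endpoints in $\Prob_{ac}(\X,\m)$ is concentrated on such a set.
\end{definition}

This hypothesis enters only through the next lemma. The statement is known (compare \cite[Section 2]{Kell} and \cite[Proposition 3.1]{MR}), and the proof is the mixing argument of \cite{RS}, reduced to what we need.

\begin{lemma}\label{lem:cross}
Let $(\X,\di,\m)$ be essentially non-branching, let $\mu_0,\mu_1\in\Prob_{ac}(\X,\m)$ and let $\ppi\in\OptGeo(\mu_0,\mu_1)$. For every $t\in(0,1)$ there is a Borel map $T\colon\X\to\X$ with $\gamma_1=T(\gamma_t)$ for $\ppi$-a.e.\ $\gamma$.
\end{lemma}

\begin{proof}
Disintegrate $\ppi=\int\ppi_x\de\mu_t(x)$ with respect to $e_t$, and let $(\gamma,\eta)$ be a random pair with law $\int\ppi_x\otimes\ppi_x\de\mu_t(x)$. Both curves have law $\ppi$, and $\gamma_t=\eta_t$ almost surely. Let $\zeta$ be equal to $\gamma$ on $[0,t]$ and to $\eta$ on $[t,1]$. Then
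\[
\di(\zeta_0,\zeta_1)^2\le\big(t\,\ell(\gamma)+(1-t)\,\ell(\eta)\big)^2\le t\,\ell(\gamma)^2+(1-t)\,\ell(\eta)^2 .
\]
The last term has mean $W_2^2(\mu_0,\mu_1)$. The first has at least this mean, since $(\zeta_0,\zeta_1)$ couples $\mu_0$ and $\mu_1$. So both inequalities are almost surely equalities, which gives $\ell(\gamma)=\ell(\eta)=\di(\zeta_0,\zeta_1)$. Thus $\zeta$ is a geodesic and its law $\ppi'$ belongs to $\OptGeo(\mu_0,\mu_1)$.

The optimal plan $\frac12(\ppi+\ppi')$ is concentrated on a non-branching set, which almost surely contains both $\gamma$ and $\zeta$. Hence $\gamma=\zeta$, and in particular $\gamma_1=\eta_1$, almost surely. This says that $(e_1)_\#\ppi_x$ is a Dirac mass for $\mu_t$-a.e.\ $x$.
\end{proof}

\section{The Monge problem}\label{sec:monge}

Fix $K\in\R$ and $N<0$, and put $p:=1-1/N>1$. Then $S_{N,\m}(\rho\m)=\norm{\rho}_p^p$, the norm being that of $L^p(\m)$. With Section \ref{sec:global} in mind, we work under the following hypothesis.
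\begin{quote}
$\Hyp(K,N)$: the space $(\X,\di,\m)$ is essentially non-branching, it satisfies $\CD^*(K,N)$ locally, and $(\Prob_N^*(\X,\m),W_2)$ is a geodesic space.
\end{quote}
By Definition \ref{def:CD}, every essentially non-branching $\CD^*(K,N)$ space satisfies $\Hyp(K,N)$.

The curvature bound serves only to control the entropy as $t\to0$. Since the coefficients in \eqref{eq:CD} may be infinite at large distances, we apply it on a short initial interval.

\begin{lemma}\label{lem:start}
Assume $\Hyp(K,N)$ and let $x\in\X$. For all small $r>0$, the open ball $V=B_r(x)$ has the following property: any $\mu_0,\mu_1\in\Prob_N^*(\X,\m)$, with $\mu_0$ concentrated on $V$, are joined by a geodesic $(\mu_t)\subset\Prob_N^*(\X,\m)$ such that
\[
\limsup_{t\to0}S_{N,\m}(\mu_t)\le S_{N,\m}(\mu_0).
\]
\end{lemma}

\begin{proof}
Let $r$ be so small that the local condition holds in $B_{2r}(x)$ and $K(4r)^2>N\pi^2$. Join $\mu_0$ to $\mu_1$ by any geodesic in $\Prob_N^*(\X,\m)$. A plan representing it is concentrated on curves of uniformly bounded length, so $\supp\mu_s\subset B_{2r}(x)$ for some $s\in(0,1)$. Replace the part between $\mu_0$ and $\mu_s$ by the geodesic of Definition \ref{def:CD}, parametrized on $[0,s]$. The result is again a geodesic from $\mu_0$ to $\mu_1$. The bound follows from \eqref{eq:CD} with $N'=N$, because $S_{N,\m}(\mu_s)<\infty$, while $\sigma^{(1-t)}_{K,N}\to1$ and $\sigma^{(t)}_{K,N}\to0$ uniformly on $[0,4r]$ as $t\to0$.
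\end{proof}

We come to the main theorem. Part (ii) contains both \cite[Theorem 3.4]{MR} and \cite[Corollary 3.5]{MR}.

\begin{theorem}\label{thm:monge}
Let $(\X,\di,\m)$ be an essentially non-branching $\CD^*(K,N)$ space with $K\in\R$ and $N<0$, or more generally a space satisfying $\Hyp(K,N)$. Let $\mu_0,\mu_1\in\Prob_{ac}(\X,\m)$.
\begin{itemize}
\item[(i)] The optimal coupling of $\mu_0$ and $\mu_1$ is unique and is induced by a map.
\item[(ii)] Exactly one $\ppi\in\OptGeo(\mu_0,\mu_1)$ satisfies $(e_t)_\#\ppi\ll\m$ for all $t\in[0,1]$. It is induced by a map from every time $s\in[0,1]$. If $\mu_0,\mu_1\in\Prob_N^*(\X,\m)$, then $(e_t)_\#\ppi\in\Prob_N^*(\X,\m)$ for all $t\in[0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Write $\mu_i=\rho_i\m$, and let $\q=\int\delta_x\otimes\q_x\de\mu_0(x)$ be an optimal coupling. By \eqref{eq:radon} and separability, $\m$-almost all of $\X$ is covered by countably many balls $V$ of finite measure having the property in Lemma \ref{lem:start}. Fix one of them, two disjoint balls $B,B'$ and $n\in\N$, and set
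\[
C:=V\cap\{\rho_0\le n\},\qquad E:=B\cap\{\rho_1\le n\},\qquad F:=B'\cap\{\rho_1\le n\}.
\]
The first marginals of $\q|_{C\times E}$ and $\q|_{C\times F}$ have densities
\[
f(x):=\mathbf 1_C(x)\,\rho_0(x)\,\q_x(E),\qquad g(x):=\mathbf 1_C(x)\,\rho_0(x)\,\q_x(F).
\]
We claim that $fg=0$ $\m$-almost everywhere. We may assume that neither restriction is zero.

The marginals of the two restrictions have bounded support and bounded density. We can therefore join them by the geodesics of Lemma \ref{lem:start}, say $(f_t\m)$ and $(g_t\m)$, represented by plans $\ppi^E$ and $\ppi^F$. The sum $\ppi^E+\ppi^F$ is optimal, since it has the same endpoints and the same cost as $\q|_{C\times(E\cup F)}$. For $t\in(0,1)$, let $T$ be the map that Lemma \ref{lem:cross} associates with this sum. Then $f_t\m$ is concentrated on $T^{-1}(E)$ and $g_t\m$ on $T^{-1}(F)$. These sets are disjoint, so
\[
\limsup_{t\to0}\norm{f_t+g_t}_p^p=\limsup_{t\to0}\big(\norm{f_t}_p^p+\norm{g_t}_p^p\big)\le\norm f_p^p+\norm g_p^p .
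\]
Let $\varphi\in C_b(\X)$ vanish outside $V$, and let $p'$ be the conjugate exponent of $p$. Since $\varphi(\gamma_t)\to\varphi(\gamma_0)$ along every curve, dominated convergence and H\"older's inequality give
\[
\int\varphi\,(f+g)\de\m=\lim_{t\to0}\int\varphi\,(f_t+g_t)\de\m\le\norm\varphi_{p'}\big(\norm f_p^p+\norm g_p^p\big)^{1/p}.
\]
Such functions $\varphi$ are dense in $L^{p'}(V,\m)$, because $V$ is open and has finite measure. As $f+g$ vanishes outside $V$, we obtain
\[
\int(f+g)^p\de\m\le\int(f^p+g^p)\de\m<\infty .
\]
But $(a+b)^p\ge a^p+b^p$ for $a,b\ge0$, with equality only if $ab=0$. This proves the claim.

Letting $n\to\infty$ and varying $V$, we find that $\q_x(B)\,\q_x(B')=0$ for $\mu_0$-a.e.\ $x$. Letting $B,B'$ range over the disjoint pairs in a countable base of balls, we conclude that $\supp\q_x$ is a single point for $\mu_0$-a.e.\ $x$. So every optimal coupling is induced by a map. In particular the average of two optimal couplings is concentrated on a graph, and hence they coincide.

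(ii) If $\mu_0,\mu_1\in\Prob_N^*(\X,\m)$, a plan with all its marginals in $\Prob_N^*(\X,\m)$ exists by hypothesis. In general, partition $\X^2$ into countably many bounded Borel sets on which $\rho_0(x)+\rho_1(y)$ is bounded. Choose such a plan between the marginals of each nonzero restriction of $\q$ to these sets. The sum of these plans has the endpoints and the cost of $\q$, and all its marginals are absolutely continuous.

Now let $\ppi\in\OptGeo(\mu_0,\mu_1)$ be any plan with absolutely continuous marginals, and fix $s$. By (i), applied to $(e_s,e_t)_\#\ppi$, the point $\gamma_t$ is $\ppi$-almost surely a Borel function of $\gamma_s$ for every rational $t\in[0,1]$. A geodesic is determined by its values at rational times, so $\ppi$ is induced by a map from time $s$. Uniqueness follows by averaging, as in (i).
\end{proof}

\section{The local-to-global property}\label{sec:global}

The globalization theorem of \cite{MR} is formulated for the following variant of the curvature-dimension condition.

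\begin{definition}
A metric measure space satisfies $\CD^*(K-,N)$ if it satisfies $\CD^*(K',N)$ for every $K'<K$. It satisfies $\CD^*(K-,N)$ \emph{locally} if it satisfies $\CD^*(K',N)$ locally for every $K'<K$. The neighbourhoods may depend on $K'$.
\end{definition}

We first show that the local condition gives a global inequality along almost every transport geodesic. In this form it will be immediate to pass to the limit in the curvature parameter.

\begin{prop}\label{prop:pointwise}
Assume $\Hyp(K,N)$. Let $\mu_0,\mu_1\in\Prob_N^*(\X,\m)$, let $\ppi$ be the plan of Theorem \ref{thm:monge}, and write $(e_t)_\#\ppi=\rho_t\m$. Fix $N'\in[N,0)$ and set $u_t(\gamma):=\rho_t(\gamma_t)^{-1/N'}$. Then, for every $t\in(0,1)$,
\begin{equation}\label{eq:pointwise}
u_t\le\sigma^{(1-t)}_{K,N'}(\ell)\,u_0+\sigma^{(t)}_{K,N'}(\ell)\,u_1\qquad\ppi\text{-almost everywhere}.
\end{equation}
\end{prop}

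\begin{proof}
We abbreviate $\sigma_{K,N'}$ to $\sigma$. For each $r\in[0,1]$ we have $0<u_r<\infty$ and $\gamma=G_r(\gamma_r)$ almost surely, where $G_r$ is the map inducing $\ppi$ from time $r$. Thus, for a Borel set $A\subset\Geo(\X)$, the measure $(e_r)_\#(\ppi|_A)$ has density $\rho_r^A:=(\mathbf 1_A\circ G_r)\,\rho_r$, and
\begin{equation}\label{eq:density}
\rho_r^A(\gamma_r)=\rho_r(\gamma_r)\qquad\text{for $\ppi$-a.e.\ }\gamma\in A.
\end{equation}

Cover $\X$ by countably many open balls $U$ on whose closures the local condition holds. Fix one of them and times $0\le a<r<b\le1$, and put $\lambda:=(r-a)/(b-a)$. We claim that
\begin{equation}\label{eq:three}
u_r\le\sigma^{(1-\lambda)}\big((b-a)\ell\big)\,u_a+\sigma^{(\lambda)}\big((b-a)\ell\big)\,u_b
\end{equation}
for $\ppi$-a.e.\ $\gamma$ with $\gamma_a,\gamma_b\in U$. Otherwise there is a set $A$ of such curves, with $\ppi(A)>0$, on which \eqref{eq:three} fails and $u_r$ is bounded. The marginals of $\ppi|_A$ at times $a$ and $b$ are supported in $\overline U$, and their entropy $S_{N,\m}$ is finite since $\rho_a^A\le\rho_a$ and $\rho_b^A\le\rho_b$. By the uniqueness statements of Theorem \ref{thm:monge}, the coupling and the geodesic that Definition \ref{def:CD} provides for them are those given by $\ppi|_A$ on $[a,b]$. In view of \eqref{eq:density}, inequality \eqref{eq:CD} at time $\lambda$ is then exactly \eqref{eq:three} integrated over $A$. This contradicts the choice of $A$.

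Let $D:=(\mathbb Q\cap[0,1])\cup\{t\}$. Almost every $\gamma$ satisfies $0<u_r<\infty$ for all $r\in D$, and satisfies the claim for all the balls $U$ and all triples in $D$. Fix such a curve. We may assume $K\ell^2>N'\pi^2$, as otherwise the right-hand side of \eqref{eq:pointwise} is infinite. The function
\[
w(r):=\sigma^{(1-r)}(\ell)\,u_0+\sigma^{(r)}(\ell)\,u_1
\]
is positive on $[0,1]$ and solves $w''+(K/N')\ell^2w=0$. Since $(K/N')\ell^2<\pi^2$, a solution on a subinterval $[a,b]$ is determined by its values at $a$ and $b$. Hence $w$ satisfies \eqref{eq:three} with equality.

By compactness of $[0,1]$, there is a partition $0=t_0<\dots<t_k=1$ in $D$, containing $t$, such that each pair $\gamma_{t_{i-1}},\gamma_{t_{i+1}}$ lies in one of the balls $U$. Dividing \eqref{eq:three} by $w(t_i)$, we see that the ratios $v_i:=u_{t_i}/w(t_i)$ satisfy
\[
v_i\le c_i\,v_{i-1}+(1-c_i)\,v_{i+1}\qquad\text{for }0<i<k,\text{ with }c_i\in(0,1).
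\]
If an interior $v_i$ is maximal, so are its neighbours. The maximum is therefore $v_0=v_k=1$, and in particular $u_t\le w(t)$.
\end{proof}

The next result contains \cite[Theorem 4.4]{MR}.

\begin{theorem}\label{thm:global}
Let $K\in\R$ and $N<0$. Suppose that $(\X,\di,\m)$ is essentially non-branching, that $\Prob_N^*(\X,\m)$ is a geodesic space, and that $\CD^*(K-,N)$ holds locally. Then $\CD^*(K,N)$, and hence $\CD^*(K-,N)$, holds globally.
\end{theorem}

\begin{proof}
The hypothesis $\Hyp(K',N)$ holds for every $K'<K$. Given $\mu_0,\mu_1\in\Prob_N^*(\X,\m)$, let $\ppi$ be the plan of Theorem \ref{thm:monge}. It does not depend on $K'$, and its marginals $\mu_t$ lie in $\Prob_N^*(\X,\m)$. Fix $N'\in[N,0)$ and $t\in(0,1)$. Proposition \ref{prop:pointwise} gives \eqref{eq:pointwise} with $K-1/j$ in place of $K$, for every integer $j\ge1$. Where $K\ell^2>N'\pi^2$ we let $j\to\infty$, and elsewhere the coefficients for $K$ are infinite. So \eqref{eq:pointwise} holds for $K$ as well. Integrating it against $\ppi$ gives \eqref{eq:CD} with $\q=(e_0,e_1)_\#\ppi$. For $t\in\{0,1\}$ inequality \eqref{eq:CD} is trivial. Finally, $\CD^*(K,N)$ implies $\CD^*(K-,N)$ because the coefficients are nonincreasing in $K$.
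\end{proof}

We end with an equivalence that was obtained in \cite{MR} for $K\ge0$ and locally compact spaces.

\begin{corollary}
Let $K\in\R$ and $N<0$, and let $(\X,\di,\m)$ be an essentially non-branching space for which $\Prob_N^*(\X,\m)$ is geodesic. Then the local and the global versions of $\CD^*(K,N)$ and of $\CD^*(K-,N)$ are all equivalent.
\end{corollary}

\begin{proof}
The global $\CD^*(K,N)$ condition implies the other three, and each of them implies the local $\CD^*(K-,N)$ condition. Theorem \ref{thm:global} gives the remaining implication.
\end{proof}

\end{document}
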